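\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\title[Exotic universal covers from a Bauer-Catanese surface]{Exotic Universal Covers and Free Cyclic Actions
\newline from a Bauer-Catanese Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give a short proof of a theorem of Akhmedov, Park, Sakall\i\ and Yeung: each group $\Z/m$, $m\geq2$, is the fundamental group of a minimal symplectic four-manifold with $(e,\sigma)=(35,1)$ whose universal cover is a minimal exotic $(18m-1)\CP\#(17m-1)\CPb$. The manifold is a symplectic sum of a blowup of the complex surface $u^5=x(x-1)$, $v^5=y(y-1)(y-x)$ with two surface bundles over the torus, one of them blown up. The integer $m$ enters only through a gluing map. The proof uses no computer calculation and no Luttinger surgery.
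\end{abstract}
\maketitle

\section{Introduction}

We build minimal symplectic four-manifolds of signature one with finite cyclic fundamental group from one explicit branched cover and two surface bundles. This gives a new proof of the main theorem of Akhmedov, Park, Sakall\i\ and Yeung \cite[Theorem~1.1]{APSY}.

\begin{theorem}\label{thm:main}
Let $m\geq2$. There exists a closed minimal symplectic four-manifold $Z_m$ with
\[
\pi_1(Z_m)\cong\Z/m,\qquad (e,\sigma,\chi_h,c_1^2)(Z_m)=(35,1,9,73),
\]
whose universal cover $\widetilde Z_m$ is minimal symplectic, is homeomorphic to
\[
(18m-1)\CP\#(17m-1)\CPb,
\]
and is not diffeomorphic to it. The action of the deck group on $\widetilde Z_m$ is free and symplectic. Neither $Z_m$ nor $\widetilde Z_m$ is spin, and the intersection forms of both, on $H_2$ modulo torsion, are odd.
\end{theorem}

As usual, $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$. Minimal means that there is no embedded symplectic sphere of square $-1$.

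The proof in \cite{APSY} has two substantial inputs. One is the image of the fundamental group of a nodal curve in the Cartwright-Steger lattice, found by a Magma calculation (see \cite[Section~2.3]{ASY}). The other is the fundamental group of a manifold obtained in \cite{AP} by six Luttinger surgeries. These surgeries must then be lifted to prove that the universal cover is minimal. We need none of this. Two coordinate projections of our complex surface tell us enough about its fundamental group, and the groups of the other summands are semidirect products. We compute $H_1(Z_m)=\Z/m$ and show that $\pi_1(Z_m)$ is nilpotent, which forces it to be cyclic. Minimality then passes to every finite cover by a short general argument.

The complex surface is not new. It is a free quotient of one of Hirzebruch's ball quotients \cite{H}, and is one of the four surfaces classified by Bauer and Catanese \cite{BC}; see also \cite{Ishida}. Its genus-four fibration is studied in \cite{CD,BSS}, and \cite{BSS} determines its first homology. We prove the facts we need directly. Akhmedov and Sakall\i\ \cite{AS} used the Bauer-Catanese surfaces in symplectic sums and obtained simply connected examples of signature one with $\chi_h\geq14$. The value $\chi_h=9$ was reached in \cite{ASY} with the Cartwright-Steger surface.

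Several devices come from earlier work. A torus bundle is used to introduce a cyclic group in \cite{APSY0}. In \cite[Section~7]{APSY}, the neck of a smoothed node abelianizes the group of a sum, and a primitive homology class kills a remaining generator; our gluing follows the same plan. A commutator that dies on one side of a sum also drives the calculation in \cite{Baykur}. The final identification of the homeomorphism type and the proof of exoticness are the standard ones, as in \cite{APSY}. We do not claim that our manifolds are diffeomorphic to those of \cite{APSY}, and we do not treat their second family, with $e=31$.

Section~\ref{sec:negative} describes the complex surface, and Section~\ref{sec:positive} the two bundles. In Section~\ref{sec:sum} we glue them and find the fundamental group. Section~\ref{sec:universal} treats the universal covers and completes the proof.

Homology has integer coefficients, $\Sigma_g$ is the closed oriented surface of genus $g$, and $[g,h]=ghg^{-1}h^{-1}$.

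\section{The Bauer-Catanese summand}
\label{sec:negative}

Let $X$ be the blowup of $\PP\times\PP$, with coordinates $(x,y)$, at the three points $(r,r)$, $r\in\{0,1,\infty\}$. This is the del Pezzo surface of degree five. Let $\pi:Y\to X$ be its normalization in the field obtained by adjoining $u$ and $v$, where
\begin{equation}\label{eq:Y}
u^5=x(x-1),\qquad v^5=y(y-1)(y-x).
\end{equation}
The cover has group $(\Z/5)^2$. It is branched along ten rational curves of square $-1$: the proper transforms of $x=r$, of $y=r$ and of $x=y$, and the exceptional curves over the points $(r,r)$. Denote their reduced preimages by $V_r$, $S_r$, $D$ and $E_r$, respectively. The two right-hand sides in \eqref{eq:Y} have the following orders along the corresponding curves of $X$.

\medskip
\begin{center}
\begin{tabular}{lcccccc}
\toprule
curve & $V_0,V_1$ & $V_\infty$ & $S_0,S_1,D$ & $S_\infty$ & $E_0,E_1$ & $E_\infty$\\
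\midrule
orders & $(1,0)$ & $(-2,-1)$ & $(0,1)$ & $(0,-3)$ & $(1,2)$ & $(-2,-3)$\\
\bottomrule
\end{tabular}
\end{center}
\medskip

\noindent
The branch locus has fifteen nodes: $V_r$ meets $S_{r'}$ for $r\neq r'$, and $E_r$ meets $V_r$, $S_r$ and $D$. At each node the two order vectors are linearly independent modulo $5$. Put $\zeta=e^{2\pi\sqrt{-1}/5}$. The deck transformations fixing pointwise a curve with orders $(i,j)$ are the powers of $(u,v)\mapsto(\zeta^iu,\zeta^jv)$.

\begin{lemma}\label{lem:Y}
The surface $Y$ is smooth, projective and aspherical, with $(e,\sigma)=(15,5)$. Each of the ten curves is smooth and connected, of genus two and square $-1$. Two of them that meet do so transversely in one point.
\end{lemma}

\begin{proof}
By the independence of the order vectors, the cover over a node is $(z_1,z_2)\mapsto(z_1^5,z_2^5)$. So $Y$ is smooth and has one point over each node. Each of the ten curves is a fivefold cyclic cover of $\PP$, totally branched at three points, and therefore has genus two. Five times this curve is the pullback of a curve of square $-1$ under a map of degree $25$, so its square is $-1$.

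We have $e(X)=7$. The ten thrice-punctured branch curves contribute $-10$ and the nodes contribute $15$, so their complement contributes $2$. Hence $e(Y)=25\cdot2-5\cdot10+15=15$. The branch locus has class $-2K_X$, so numerically
\[
K_Y=\pi^*\bigl(K_X-\tfrac45\cdot2K_X\bigr)=-\tfrac35\,\pi^*K_X .
\]
Thus $K_Y$ is ample, $K_Y^2=9K_X^2=45$, and $\sigma(Y)=(45-2\cdot15)/3=5$. By Yau's theorem \cite{Yau}, a surface with ample canonical class and $K^2=3e$ is covered by the ball. So $Y$ is aspherical.
\end{proof}

We work with the chain of three curves
\[
S=S_\infty,\qquad E=E_\infty,\qquad V=V_\infty .
\]
The middle curve $E$ meets each of the other two once, and $S\cap V=\emptyset$.

We recall a standard fact (cf.~\cite{CKO}). For a proper holomorphic map with connected fibers from a smooth surface onto a curve, the image of the group of a smooth fiber is normal. The quotient is the orbifold fundamental group of the base, with a cone point of order $n$ under each fiber of multiplicity $n$. Indeed, the map is a fiber bundle away from the singular fibers. Restoring a fiber component of multiplicity $n$ kills its meridian, which projects to the $n$th power of a small loop.

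Our first fibration is $p=(x,u):Y\to C$, where $C$ is the genus-two curve $u^5=x(x-1)$. Its singular fibers are the three reduced curves $V_r\cup E_r$. It maps $S$ isomorphically onto $C$, since $x$ has degree five on both curves. Put $\Lambda=\ker\bigl(p_*:H_1(Y)\to H_1(C)\bigr)$. Then $\Lambda$ is the image of the first homology of any smooth fiber, and
\begin{equation}\label{eq:split}
H_1(Y)=H_1(S)\oplus\Lambda .
\end{equation}

\begin{lemma}\label{lem:homology}
The images of $H_1(E)$ and $H_1(V)$ in $H_1(Y)$ generate $\Lambda$, and each has order $1$ or $5$.
\end{lemma}

\begin{proof}
Both images lie in $\Lambda$, because $E\cup V$ is a fiber of $p$. They generate it, because a regular neighborhood of $E\cup V$ contains a smooth fiber.

Let $\rho(u,v)=(\zeta u,v)$. We claim that $\rho$ acts trivially on $\Lambda$. Take a fiber $\Phi$ of $p$ with $x=1/2$. The function $y:\Phi\to\PP$ is a cyclic cover, totally branched over $0,1/2,1,\infty$. The complement in $\PP$ of the arc $[1,\infty]\cup[-\infty,0]$ is a disk containing one branch point, so its preimage is a disk. Hence $H_1(\Phi)$ is generated by cycles in the two graphs lying over $[1,\infty]$ and $[-\infty,0]$, which meet in a single point. As $x$ decreases from $1/2$ to $0$, the moving branch point $y=x$ misses $[1,\infty]$, and the first graph slides into $V_0$. As $x$ increases to $1$, the second graph slides into $V_1$ in the same way. So $\Lambda$ is generated by cycles in $V_0\cup V_1$. By the table, $\rho$ fixes these two curves pointwise, and the claim follows.

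The table also shows that $\rho$ acts on $E$ with order five and with quotient a sphere. Its characteristic polynomial on $H_1(E)\cong\Z^4$ is therefore $1+\lambda+\dots+\lambda^4$, and $H_1(E)/(\rho-1)H_1(E)$ has order five. By the claim, the map $H_1(E)\to H_1(Y)$ factors through this quotient. The same argument applies to $V$.
\end{proof}

Smooth the node of $S\cup E$ symplectically, inside a small ball. The result is a symplectic surface $F$ of genus four and square zero, meeting $V$ once. The core circle $\delta$ of the smoothing annulus is nullhomotopic in $Y$. It separates $F$ into one-holed copies $S^\circ$ and $E^\circ$ of $S$ and $E$, so $H_1(F)=H_1(S)\oplus H_1(E)$.

\begin{lemma}\label{lem:normal}
There is a homomorphism $\theta:\pi_1(Y)\to\Z/5$, nonzero on $\pi_1(E)$, with the following property. Let $\Pi$ be a quotient of $\pi_1(Y)$ in which some $\gamma\in\pi_1(F)$ with $\theta(\gamma)\neq0$ becomes trivial. Then the image of $\pi_1(F)$ in $\Pi$ is normal, with cyclic quotient.
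\end{lemma}

\begin{proof}
We use the second fibration $y:Y\to\PP$. Its fiber over $r\in\{0,1,\infty\}$ is $5(S_r+E_r)$. The other fibers are smooth. They are connected because they meet $V_0$ and $D$, whose order vectors span $(\Z/5)^2$. If $N$ is the image of the group of a smooth fiber, then
\[
\pi_1(Y)/N=\langle g_0,g_1,g_\infty\mid g_0^5=g_1^5=g_\infty^5=g_0g_1g_\infty=1\rangle .
\]
Define $\theta$ by $g_0\mapsto1$, $g_1\mapsto0$, $g_\infty\mapsto-1$. This is the monodromy of a fifth root of $y$.

The preimage $U$ of a small disk about $\infty$ deformation retracts onto $S\cup E$. We may assume that $F\subset U$, and then $\pi_1(F)\to\pi_1(U)=\pi_1(S)*\pi_1(E)$ is onto. So the image $H$ of $\pi_1(F)$ in $\pi_1(Y)$ contains $N$, and $H/N=\langle g_\infty\rangle$. In particular, $\theta$ is nonzero on $\pi_1(S)$ or on $\pi_1(E)$. Now $1/y$ and $x/y$ are holomorphic near $S$ and vanish on $S$, and
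\[
v^5=y^3(1-1/y)(1-x/y).
\]
Thus $y^3$, and hence $y$, has a single-valued fifth root near $S$. So $\theta$ vanishes on $\pi_1(S)$ and is nonzero on $\pi_1(E)$.

If $\gamma\in\pi_1(F)$ and $\theta(\gamma)\neq0$, then $N$ and $\gamma$ generate $H$. Therefore $H$ and $N$ have the same image in $\Pi$, and this image is normal. The quotient of $\Pi$ by it is generated by $g_0$, since $g_\infty$ has been killed.
\end{proof}

Finally, blow up $Y$ at the point $F\cap V$. We obtain
\[
A=Y\#\CPb,\qquad (e(A),\sigma(A))=(16,4),\qquad \pi_1(A)=\pi_1(Y).
\]
The proper transforms $F_-$ of $F$ and $G_-$ of $V$ are disjoint symplectic surfaces of genera $4$ and $2$ and squares $-1$ and $-2$. The exceptional sphere meets each of them once. We identify them with $F$ and $V$.

\section{The two positive pairs}
\label{sec:positive}

Let $f$ be an area-preserving diffeomorphism of $\Sigma_g$, $g\geq1$, that is the identity on a disk about the basepoint. Let $W_f$ be the product of a circle with the mapping torus of $f$. It is an aspherical $\Sigma_g$-bundle over $T^2$ with $e=\sigma=0$. The area forms of the fiber and the base add up to a symplectic form. Each point of the fixed disk gives a symplectic torus section of square zero, which meets a fiber once, positively. The group $\pi_1(W_f)$ is generated by $\pi_1(\Sigma_g)$ and two loops $s,t$ in a section, where $s$ is central and $tht^{-1}=f_*(h)$ for $h\in\pi_1(\Sigma_g)$.

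On a one-holed torus with standard generators $a,b$, suitably directed Dehn twists induce $(a,b)\mapsto(a,ba)$ and $(a,b)\mapsto(ab,b)$. One of their two products is $(a,b)\mapsto(aba,ba)$.

For the first pair, take $g=1$ and $f_*(a,b)=(a,ba)$. Then $B'=W_f$ is the Kodaira-Thurston manifold. Smoothing the union of a fiber and a section gives a symplectic surface $G_+\subset B'$ of genus two and square $2$. The map $\pi_1(G_+)\to\pi_1(B')$ is onto, and the primitive class $a\in H_1(G_+)$ vanishes in $H_1(B')$.

For the second pair, take $g=2$, and use the product of twists on the first handle and the single twist on the second:
\begin{equation}\label{eq:monodromy}
ta_1t^{-1}=a_1b_1a_1,\qquad tb_1t^{-1}=b_1a_1,\qquad
ta_2t^{-1}=a_2,\qquad tb_2t^{-1}=b_2a_2 .
\end{equation}
Smoothing the union of a fiber and two parallel sections gives a symplectic surface of genus four and square $4$. Blow up three of its points, and let
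\[
F_+\subset B=W_f\#3\CPb
\]
be the proper transform. Then $F_+^2=1$ and $(e(B),\sigma(B))=(3,-3)$, and $\pi_1(F_+)\to\pi_1(B)$ is onto. By \eqref{eq:monodromy}, the classes $a_1,b_1,a_2$ vanish in $H_1(B)$, and $H_1(B)$ is free abelian on $s,t,b_2$.

The next lemma is the only step of the construction that involves $m$.

\begin{lemma}\label{lem:P}
For each $m\geq2$ there is a one-holed genus-two subsurface $P\subset F_+$ such that:
\begin{enumerate}
\item the quotient of $\pi_1(B)$ by the normal closure of $\partial P$ is nilpotent;
\item the cokernel of $H_1(P)\to H_1(B)$ is $\Z/m$;
\item the kernel of $H_1(P)\to H_1(B)$ contains a primitive class $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $F_+$ into two halves of genus two, so that the $i$th half contains the $i$th handle of the fiber and the $i$th section. The $i$th half has free generators $a_i,b_i,c_i,d_i$ and boundary word $[a_i,b_i][c_i,d_i]$. For $c_i,d_i$ we may take any correctly oriented basis of the section. Replacing $s$ by $s^{-1}$ if necessary, we arrange that $(c_1,d_1)\mapsto(t,s^{-1})$ and $(c_2,d_2)\mapsto(s,t)$ in $\pi_1(B)$.

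In the free group on $a,b,c,d$, put $h=b^{-1}c$. For every integer $k$,
\[
[h^ka,b]\,[c,h^kd]=h^kaba^{-1}\,h^{-k}(b^{-1}c)h^k\,dc^{-1}d^{-1}h^{-k}=h^k[a,b][c,d]h^{-k}.
\]
So the automorphism $a\mapsto h^ka$, $d\mapsto h^kd$ fixing $b$ and $c$ preserves the conjugacy class of the boundary word. By the Dehn-Nielsen theorem \cite[Chapter~8]{FM}, it is induced, up to conjugation, by a diffeomorphism of the one-holed genus-two surface. Hence this surface contains a one-holed torus with generators $c$ and $h^kd$, for a suitable base path.

Apply this with $k=1$ in the first half and $k=m$ in the second. Join the two one-holed tori by a band to form $P$. The generators of the two tori map to
\begin{equation}\label{eq:images}
t,\quad b_1^{-1}ts^{-1}\qquad\text{and}\qquad s,\quad(b_2^{-1}s)^mt
\end{equation}
in $\pi_1(B)$. Since $s$ is central, the first pair has commutator $[t,b_1^{-1}]$ and the second pair commutes. Thus $\partial P$ is conjugate to $[t,b_1^{-1}]^{\pm1}$.

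If $t$ commutes with $b_1$, the second relation in \eqref{eq:monodromy} gives $a_1=1$, and the first then gives $b_1=1$. The surface relation of the fiber becomes $[a_2,b_2]=1$. So $a_2$ is central, and the group is abelian modulo $a_2$. This proves (1).

The classes of \eqref{eq:images} in $H_1(B)$ are $t$, $t-s$, $s$ and $t+ms-mb_2$. They span the subgroup $\langle s,t,mb_2\rangle$, which proves (2). For (3), let $w$ be the second basis element of $H_1(P)$ minus the first plus the third.
\end{proof}

\section{The symplectic sums and the fundamental group}
\label{sec:sum}

Fix $m\geq2$. We choose orientation-preserving diffeomorphisms $\phi:F_+\to F_-$ and $\psi:G_+\to G_-$ such that:
\begin{enumerate}
\item[(a)] $\phi(P)=E^\circ$ and $\theta(\phi_*w)\neq0$;
\item[(b)] $\psi_*a$ generates the image of $H_1(V)$ in $H_1(Y)$.
\end{enumerate}
To see that they exist, note that some diffeomorphism takes $P$ to $E^\circ$, as both are one-holed subsurfaces of genus two. The mapping class group of a closed or one-holed genus-two surface maps onto $\operatorname{Sp}(4,\Z)$, so it is transitive on primitive homology classes. By Lemmas~\ref{lem:normal} and~\ref{lem:homology}, some basis element of $H_1(E)$ has nonzero image under $\theta$, and some basis element of $H_1(V)$ generates the image of $H_1(V)$. We send $w$ and $a$ to these elements.

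Scale the forms on $B$ and $B'$ so that the paired surfaces have equal areas, and use Moser's theorem to isotope $\phi$ and $\psi$ to area-preserving maps. The paired surfaces have opposite squares, so Gompf's construction \cite{Gompf} gives a closed symplectic four-manifold
\[
Z_m=(A\mathbin{\#_\psi}B')\mathbin{\#_\phi}B .
\]
Any identifications of the normal bundles will do.

\begin{proposition}\label{prop:group}
The fundamental group of $Z_m$ is $\Z/m$.
\end{proposition}

\begin{proof}
Put $\Pi=\pi_1(Z_m)$. A punctured exceptional sphere of $B$ shows that the meridian of $F_\pm$ is trivial in $\Pi$. The twice-punctured exceptional sphere of $A$ is an annulus joining the meridians of $F_-$ and $G_-$, so the meridian of $G_\pm$ is trivial as well. By the Seifert-Van Kampen theorem, $\Pi$ is therefore the colimit of
\[
\pi_1(B)\longleftarrow\pi_1(F_+)\longrightarrow\pi_1(Y)\longleftarrow\pi_1(G_+)\longrightarrow\pi_1(B').
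\]
The two outer maps are onto. Hence $\Pi$ is the quotient of $\pi_1(Y)$ obtained by killing the images of their kernels. These kernels map onto
\[
L=\ker\bigl(H_1(F_+)\to H_1(B)\bigr)\ni w,\qquad
L'=\ker\bigl(H_1(G_+)\to H_1(B')\bigr)\ni a .
\]

We first compute $H_1(Z_m)=H_1(Y)/(\phi_*L+\psi_*L')$. By (a), the class $\phi_*w\in H_1(E)$ is nonzero in $H_1(Y)$. By (b) and Lemma~\ref{lem:homology}, $\phi_*w$ and $\psi_*a$ then generate $\Lambda$. Also $\psi_*L'\subset\Lambda$. By \eqref{eq:split}, $\phi$ identifies $H_1(F_+)/H_1(P)$ with $H_1(S)=H_1(Y)/\Lambda$. Lemma~\ref{lem:P}(2) now gives
\begin{equation}\label{eq:H1}
H_1(Z_m)\cong H_1(F_+)/\bigl(H_1(P)+L\bigr)\cong\Z/m .
\end{equation}
In particular, $H_1(F_+)$ maps onto $H_1(Z_m)$.

Next, lift $w$ to an element of $\pi_1(F_+)$ that is trivial in $\pi_1(B)$. Its image in $\pi_1(Y)$ dies in $\Pi$ and has nonzero image under $\theta$. By Lemma~\ref{lem:normal}, the image of $\pi_1(F_+)$ in $\Pi$ is normal with cyclic quotient. This quotient is trivial, because $H_1(F_+)$ maps onto $H_1(Z_m)$. So $\pi_1(F_+)$, and with it $\pi_1(B)$, maps onto $\Pi$.

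Finally, $\partial P$ is glued to $\delta$, which is nullhomotopic in $Y$. By Lemma~\ref{lem:P}(1), $\Pi$ is nilpotent. A nilpotent group with cyclic abelianization is cyclic, so $\Pi\cong\Z/m$ by \eqref{eq:H1}.
\end{proof}

\begin{proposition}\label{prop:minimal}
The manifold $Z_m$ is minimal, and $(e,\sigma,\chi_h,c_1^2)(Z_m)=(35,1,9,73)$.
\end{proposition}

\begin{proof}
A sum along a surface of genus $g$ adds the signatures and adds $4g-4$ to the total Euler characteristic. Hence
\[
e(Z_m)=16+0+3+4+12=35,\qquad\sigma(Z_m)=4+0-3=1,
\]
and these determine $\chi_h$ and $c_1^2$.

Usher's theorem \cite[Theorem~1.1]{U} says that a symplectic sum along a surface of positive genus is minimal, provided that neither summand is an $S^2$-bundle and neither contains a symplectic sphere of square $-1$ disjoint from the surface. In a blowup of an aspherical manifold, the class of any sphere is a combination of the exceptional classes. If its square is $-1$, it is an exceptional class up to sign. Thus every such sphere in $A$ meets $G_-$, every such sphere in $B$ meets $F_+$, and $B'$ contains none. The manifold $B'$ is aspherical, and $A$, $B$ and $A\mathbin{\#_\psi}B'$ have nonzero signature, so none of the four is an $S^2$-bundle. The theorem shows first that $A\mathbin{\#_\psi}B'$ is minimal, and then that $Z_m$ is.
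\end{proof}

\section{The universal covers}
\label{sec:universal}

The following lemma is likely known to experts. Compare \cite[Proposition~2.10]{LZ}, where the symplectic Kodaira dimension is shown to be invariant under finite covers.

\begin{lemma}\label{lem:cover}
Let $M$ be a closed minimal symplectic four-manifold with $b_2^+>1$. Every finite cover $\widetilde M$ is minimal for the pulled-back form.
\end{lemma}

\begin{proof}
Since $b_2^+>1$, Taubes's theorem \cite[Theorem~0.2]{T2} shows that $K_M$ is Poincar\'e dual to an embedded symplectic surface $\Gamma$, possibly empty or disconnected. A component $\Gamma_i$ satisfies $K_M\cdot\Gamma_i=\Gamma_i^2$, so adjunction gives $\Gamma_i^2=g(\Gamma_i)-1$. By minimality, $\Gamma_i^2\geq0$. The preimage $\widetilde\Gamma$ is dual to $K_{\widetilde M}$, and its components also have nonnegative square. Choose a compatible almost complex structure $J$ on $\widetilde M$ for which $\widetilde\Gamma$ is holomorphic. By positivity of intersections, $K_{\widetilde M}$ is nonnegative on every $J$-holomorphic curve.

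Suppose that $\alpha$ is the class of a symplectic sphere of square $-1$ in $\widetilde M$. Such a class contains a holomorphic sphere for a dense set of compatible almost complex structures \cite[Section~3]{McDuff}. By Gromov compactness, it is a sum of classes of $J$-holomorphic spheres. Hence $K_{\widetilde M}\cdot\alpha\geq0$, whereas adjunction gives $K_{\widetilde M}\cdot\alpha=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Propositions~\ref{prop:group} and~\ref{prop:minimal} give the group, the characteristic numbers and the minimality of $Z_m$. They also give $b_2^+(Z_m)=17$, so $\widetilde Z_m$ is minimal by Lemma~\ref{lem:cover}. Deck transformations have no fixed points unless they are trivial, and they preserve the pulled-back form.

A unimodular form of signature one is odd. So some class $\beta\in H_2(Z_m)$ has odd square, $w_2(Z_m)$ is nonzero on $\beta$, and $Z_m$ is not spin. Since $H_2(\Z/m)=0$, Hopf's theorem shows that $\beta$ is represented by a map of a sphere. This map lifts to $\widetilde Z_m$, and $w_2(\widetilde Z_m)$ is nonzero on the lift. Thus $\widetilde Z_m$ is not spin, and its intersection form is odd.

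The cover has degree $m$, so $(e,\sigma)(\widetilde Z_m)=(35m,m)$, that is, $b_2^+=18m-1$ and $b_2^-=17m-1$. An odd indefinite unimodular form is diagonalizable, and closed simply connected smooth four-manifolds with isomorphic forms are homeomorphic \cite{F}. Hence $\widetilde Z_m$ is homeomorphic to $(18m-1)\CP\#(17m-1)\CPb$.

The latter is a connected sum of two manifolds with $b_2^+>0$, so its Seiberg-Witten invariants vanish \cite{W}. A symplectic four-manifold with $b_2^+>1$ has a nonzero Seiberg-Witten invariant \cite{T1}. The two manifolds are therefore not diffeomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
A.~Akhmedov and B.~D. Park, \emph{Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. \textbf{181} (2010), 577--603.

\bibitem{APSY}
A.~Akhmedov, B.~D. Park, S.~Sakall\i\ and S.-K. Yeung, \emph{Exotic universal covers and free cyclic actions from the Cartwright-Steger surface}, arXiv:2611.28956.

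\bibitem{APSY0}
A.~Akhmedov, B.~D. Park, S.~Sakall\i\ and S.-K. Yeung, \emph{Finite cyclic fundamental groups and exotic universal covers from the Cartwright-Steger surface}, arXiv:2610.23711.

\bibitem{AS}
A.~Akhmedov and S.~Sakall\i, \emph{On the geography of simply connected nonspin symplectic 4-manifolds with nonnegative signature}, arXiv:1506.00230.

\bibitem{ASY}
A.~Akhmedov, S.~Sakall\i\ and S.-K. Yeung, \emph{Complex ball quotients and new symplectic 4-manifolds with nonnegative signatures}, arXiv:2102.05265.

\bibitem{BC}
I.~Bauer and F.~Catanese, \emph{A volume maximizing canonical surface in 3-space}, Comment. Math. Helv. \textbf{83} (2008), 387--406.

\bibitem{Baykur}
R.~\.I. Baykur, \emph{Small exotic 4-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{BSS}
R.~\.I. Baykur, A.~I. Stipsicz and Z.~Szab\'o, \emph{Small Lefschetz fibrations on the BMY line}, arXiv:2610.02261.

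\bibitem{CD}
F.~Catanese and M.~Dettweiler, \emph{Vector bundles on curves coming from variation of Hodge structures}, Internat. J. Math. \textbf{27} (2016), 1640001.

\bibitem{CKO}
F.~Catanese, J.~Keum and K.~Oguiso, \emph{Some remarks on the universal cover of an open K3 surface}, Math. Ann. \textbf{325} (2003), 279--286.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{F}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Gompf}
R.~E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{H}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and Geometry, Vol.~II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 113--140.

\bibitem{Ishida}
M.-N. Ishida, \emph{The irregularities of Hirzebruch's examples of surfaces of general type with $c_1^2=3c_2$}, Math. Ann. \textbf{262} (1983), 407--420.

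\bibitem{LZ}
T.-J. Li and W.~Zhang, \emph{Additivity and relative Kodaira dimensions}, arXiv:0904.4294.

\bibitem{McDuff}
D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{T1}
C.~H. Taubes, \emph{The Seiberg-Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{T2}
C.~H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg-Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem{U}
M.~Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\bibitem{W}
E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\bibitem{Yau}
S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

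\end{thebibliography}

\end{document}
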